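\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ho}{\mathrm{hom}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\textit{\underline{Step #1.}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
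\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\sym}{sym}

\begin{document}
\title[Homogenization and linearization beyond buckling]{Homogenization and Linearization in Finite Elasticity beyond the Onset of Buckling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the multi-cell homogenized energy of a periodic hyperelastic composite exactly, in a full neighborhood of a strain at which the microstructure starts to buckle. We treat period-doubling instabilities of general composites and short-wave instabilities of layered and fiber composites, in every dimension. If the unbuckled state is a non-degenerate ground state at the critical strain, then beyond it the bifurcated branch is the unique ground state among competitors of arbitrary size and period. It follows that homogenization and linearization commute on both sides of a period-doubling threshold, but not on it. For layered composites they can fail to commute on an open set of strains where the homogenized energy is smooth and strongly elliptic. The defect is governed by the derivative of the buckling wave vector with respect to the strain. We verify all hypotheses for planar polyconvex composites with a single energy well.
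\end{abstract}

\maketitle

\section{Introduction}
We consider the elastic energy $\int_\Omega W(x/\varepsilon,\nabla u)\,dx$ of a composite in dimension $n\ge2$. The Carath\'eodory function $W:\R^n\times\R^{n\times n}\to[0,\infty)$ is invariant in its first variable under a group $\Lambda$ of translations. This group is either a lattice or $\R\times\Z^{n-1}$; the second case describes laminates and parallel fibers. Throughout we assume
\begin{equation}\tag{W1}
\begin{gathered}
c|F|^2-C\le W(y,F)\le C(1+|F|^2),\\
|W(y,F)-W(y,G)|\le C(1+|F|+|G|)|F-G|.
\end{gathered}
\end{equation}
We call a function \emph{periodic} if it is periodic with respect to some lattice contained in $\Lambda$, and write $\av f$ for its mean. By Braides \cite{Br} and M\"uller \cite{M87}, the $\Gamma$-limit as $\varepsilon\to0$ has the quasiconvex density
\begin{equation}\label{eq:mc}
W_\ho(F)=\inf\big\{\av{W(y,F+\nabla\varphi)}:\ \varphi\in H^1_{\rm loc}(\R^n;\R^n)\text{ periodic}\big\}.
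\end{equation}
By a cut-off argument it suffices to use the multiples of any one lattice in $\Lambda$. If $\Lambda$ is a lattice, $W_\ho^{(k)}$ denotes the infimum over $k\Lambda$-periodic maps. If $\varphi$ attains \eqref{eq:mc}, we call $Fy+\varphi$ a \emph{ground state} at $F$.

Geymonat, M\"uller and Triantafyllidis \cite{GMT} related the failure of the one-cell formula to Bloch-wave instabilities. They also identified $D^2W_\ho$ with the homogenized tangent moduli, under hypotheses on the unknown minimizers of \eqref{eq:mc}. M\"uller and Neukamm \cite{MN} proved this \emph{commutability of homogenization and linearization} at the identity for materials with a single non-degenerate well, and showed indirectly that it can fail under compression. For extensions see \cite{GN,JS,NR}. The strongest positive results are due to Neukamm and Sch\"affner \cite{NS1,NS2}: for regular microstructures the one-cell formula and commutability hold near $SO(n)$. Their proof uses a strongly convex lower bound in the spirit of \cite{FT,CDKM}, and so it is confined to states that do not buckle.

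Buckling is the reason for having a multi-cell formula at all. In this regime there are test functions which beat the one-cell formula \cite{M87,BG}, and there are experiments and numerical continuations of bifurcated branches \cite{BBDPM,CET}. Bifurcation theory does not tell whether such a branch is the minimizer in \eqref{eq:mc}. Indeed, slow modulations of the pattern are arbitrarily cheap on large cells, they couple to long elastic waves, and competitors need not be small. In this paper we prove that the branch is the minimizer, for two basic types of instability. To our knowledge this is the first exact evaluation of \eqref{eq:mc} beyond a short-wave instability.

Our hypotheses concern one strain $F_c$ and one unbuckled deformation $u_c=F_cy+\varphi_c$, where $\varphi_c$ is Lipschitz and $\Lambda$-invariant.

\smallskip\noindent(A1) \emph{Regularity.} A $\Lambda$-invariant closed smooth hypersurface, possibly empty, divides $\R^n$ into phases. Up to the boundary of each phase, $\varphi_c$ is smooth and $W$ is smooth near the graph of $\nabla u_c$.

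\smallskip\noindent(A2) \emph{Minimality.} With $\omega(t):=\min\{t^4,t^2\}$, for all $\phi\in C_c^\infty(\R^n;\R^n)$,
\[
\int W(y,\nabla u_c+\nabla\phi)-W(y,\nabla u_c)\,dy\ge c\int\omega(|\nabla\phi|)\,dy .
\]

Let $H_\theta$ be the space of $\psi\in H^1_{\rm loc}(\R^n;\C^n)$ with $\psi(y+z)=e^{i\theta\cdot z}\psi(y)$ for $z\in\Lambda$. Wave vectors $\theta$ defining the same character of $\Lambda$ are identified. We set $\LL(y):=D^2W(y,\nabla u_c(y))$, $B(\psi):=\av{\LL\nabla\psi:\overline{\nabla\psi}}$ and $\|f\|^2:=\av{|f|^2}$.

\smallskip\noindent(A3) \emph{A simple soft mode.} There is $\theta_c$ such that the null space of $B$ in $H_{\theta_c}$ is one-dimensional and
\[
B(\psi)\ge c\min\{1,\dist^2(\theta,\{\pm\theta_c\})\}\|\nabla\psi\|^2\qquad\text{for all $\theta$ and }\psi\in H_\theta .
\]

\noindent(A4) \emph{Type of the instability.} One of the following holds:
\begin{itemize}
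\item[(P)] $\Lambda$ is a lattice, $\theta_c\ne0$ and $2\theta_c=0$ (period doubling);
\item[(L)] $\Lambda=\R\times\Z^{n-1}$ and $\theta_c\cdot e_1\neq0$ (wrinkling along layers or fibers).
\end{itemize}

\begin{remarks}
\begin{enumerate}
\item Condition (A2) is equivalent to the same inequality for the means over periodic $\phi$. It says that buckling has not been preempted by a jump to another state. Some assumption of this kind is unavoidable, since otherwise $u_c$ is unrelated to \eqref{eq:mc}. In view of the soft mode, the exponent $4$ cannot be lowered.
\item Nothing is assumed about minimizers for $F\ne F_c$. The conclusions below are stable under small perturbations of $W$, see Remark~\ref{rem:param}.
\end{enumerate}
\end{remarks}

The implicit function theorem continues $u_c$ to the \emph{principal branch} of equilibria with $\Lambda$-invariant gradient. We denote its mean energy by $W_\pr(F)$. Our first main result is the following.

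\begin{theorem}\label{thm:1}
Assume (A1)--(A4). There are a neighborhood $\cN$ of $F_c$, a number $g>0$ and a smooth function $m:\cN\to\R$ with $m(F_c)=0$ such that the following holds. For every $F\in\cN$ there is a ground state $u_F$. It is unique up to additive constants and translations by $\Lambda$.
\begin{enumerate}
\item If $m(F)\ge0$, then $u_F$ is the principal solution and $W_\ho(F)=W_\pr(F)$.
\item If $m(F)<0$, then $u_F$ is the bifurcated solution \eqref{eq:uF}, and
\[
W_\ho(F)=W_\pr(F)-\frac{m(F)^2}{2g}\big(1+O(|F-F_c|)\big).
\]
In case (P) we have $W_\ho(F)=W^{(2)}_\ho(F)<W^{(1)}_\ho(F)$. In case (L) there is a wave vector $\theta(F)$, smooth on $\{m<0\}$, such that the periods $z\in\Lambda$ of $\nabla u_F$ are exactly those with $\theta(F)\cdot z\in2\pi\Z$.
\end{enumerate}
\end{theorem}

The exact value of $W_\ho$ is given in \eqref{eq:exact}. Next let $Q^F_\ho$ be the homogenization of the second variation $\frac12D^2W(y,\nabla u_F(y))[G,G]$ at the ground state. Following \cite[Section 7]{MN}, we say that homogenization and linearization \emph{commute at $F$} if $W_\ho$ has a quadratic expansion at $F$ with quadratic term $Q^F_\ho$. Our second main result decides this for every $F\in\cN$.

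\begin{theorem}\label{thm:2}
In the situation of Theorem~\ref{thm:1}, $W_\ho$ is smooth and strongly elliptic on $\{m\neq0\}$. Moreover:
\begin{enumerate}
\item Homogenization and linearization commute on $\{m>0\}$. In case (P) they also commute on $\{m<0\}$.
\item In case (L), for $m(F)<0$ and all $G$,
\[
c\,|m(F)|\,|D\theta(F)G|^2\le Q^F_\ho(G)-\tfrac12D^2W_\ho(F)[G,G]\le C\,|m(F)|\,|D\theta(F)G|^2 .
\]
\item If $m(F)=0$, then for some $g_F>0$, with $t_-:=\min\{t,0\}$,
\[
W_\ho(F+G)=W_\ho(F)+DW_\pr(F):G+Q^F_\ho(G)-\frac{(Dm(F):G)_-^2}{2g_F}+o(|G|^2).
\]
\end{enumerate}
\end{theorem}

Both cases occur for materials with a single well.

\begin{theorem}\label{thm:3}
Let $n=2$. For each of the cases (P) and (L) there is a smooth, frame indifferent, polyconvex $W$ with $W(y,\mathrm{Id})=0$ and $W(y,F)\ge c\dist^2(F,SO(2))$ which satisfies (W1), (A1)--(A4) and $Dm(F_c)\ne0$. In case (L), $W(y,\cdot)$ can be taken isotropic and such that $D\theta\neq0$ on $\{m<0\}$.
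\end{theorem}

In the last example, commutability fails on a non-empty open set, although there $W_\ho$ is smooth and strongly elliptic and the ground state is smooth and unique up to translations. The material lowers its energy by changing its wave vector, and the linearized cell problem does not see this. For almost every $F$ in this set $\theta(F)\notin2\pi\mathbb Q^2$, so that no $k\Z^2$-periodic map attains \eqref{eq:mc}.

\begin{remark}
The theorems remain true for \eqref{eq:mc} if $W$ is increased away from a neighborhood of the graph of $\nabla u_c$, for instance so that $W\to\infty$ as $\det F\downarrow 0$. We do not treat long-wave instabilities ($\theta_c=0$), multiple soft modes, or lattices with $2\theta_c\ne0$.
\end{remark}

The reduction to an amplitude is classical and goes back to Koiter \cite{Ko}. That long elastic waves can destroy a continuous transition was observed by Larkin and Pikin \cite{LP}. We use flux correctors as in \cite{JKO}, and we separate small from large variations by Lipschitz truncation, in the spirit of \cite{AF,FMP,GrM}. Exact periodicity of minimizers has been proved by other methods for scalar models, see e.g.\ \cite{M93,GiM,Re}. The new ingredient here is an identity for the energy of an arbitrarily modulated buckling pattern, which leads to a lower bound with no error term.

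The paper is organized as follows. Section~\ref{sec:branch} constructs the bifurcated branch, and Section~\ref{sec:id} contains the energy identity. Theorems~\ref{thm:1}, \ref{thm:2} and \ref{thm:3} are proved in Sections~\ref{sec:min}, \ref{sec:comm} and \ref{sec:ex}.

\subsubsection*{Notation.}
We fix the lattice $\cL:=\{z\in\Lambda:\theta_c\cdot z\in2\pi\Z\}$ and set $T_k:=\R^n/k\cL$. All norms on $T_k$ are normalized by the volume, and $|S|$ is the volume fraction of $S\subset T_k$. Constants $c,C>0$ never depend on $k$. The operator $\Delta^{-1}$ acts on the mean-free part of a function on $T_1$.

\section{The soft mode and the bifurcated branch}\label{sec:branch}
The space $H^1(T_k;\C^n)$ is the orthogonal sum of the spaces $H_\theta$ that it contains. Every $\Lambda$-invariant quadratic form is diagonal in this decomposition. In particular $B\geq0$. Since multiplication by $e^{i\xi\cdot y}$ maps $H_\theta$ onto $H_{\theta+\xi}$, (A3) also gives G\aa rding's inequality $B(\psi)\ge c\|\nabla\psi\|^2-C\|\psi\|^2$.

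We use the following case of \cite[Theorem 1.1]{LN}. Suppose that a system with piecewise smooth coefficients and smooth interfaces is coercive on $H^1_0$ of small balls. Then weak solutions of $\dv(\LL\nabla\psi)=\dv f$, with $f$ piecewise $C^{0,1/8}$, are piecewise $C^{1,1/8}$, with the corresponding estimate.

On $T_1$ only multiples of $\theta_c$ occur. Hence the real null space of $B$ on $T_1$ consists of the constants and a space $\{va:a\in\R^d\}$, and $B$ is coercive on its orthogonal complement. Here $d=1$ in case (P), and $d=2$ in case (L), where we identify $\R^2=\C$ and write $a^\perp=ia$. We choose the Lipschitz map $v:T_1\to\R^{n\times d}$ such that
\[
\av v=0,\qquad\av{v^Tv}=\mathrm{Id},\qquad v(y+z)a=v(y)(e^{i\theta_c\cdot z}a)\quad(z\in\Lambda).
\]
The consequence of (A4) that matters is that $\Lambda$ acts transitively on each sphere in $\R^d$.

\subsection{The amplitude}
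Fix $\epsilon_0>0$ such that all non-zero frequencies of $T_1$ are longer than $2\epsilon_0$. Let $K$ be a real Schwartz function with $\hat K=1$ near $0$ and $\hat K(\xi)=0$ for $|\xi|\ge\epsilon_0$. The \emph{amplitude} of $\phi\in H^1(T_k;\R^n)$ is
\[
\cA\phi:=K*(v^T\phi).
\]
Let $h(a,y)$ be $\cL$-periodic with mean zero in $y$, and let $|\partial_ah(a,y)|\le\pi(a)$. Then $K*h(a,\cdot)=0$ for each fixed $a$. Subtracting $h(A(x),\cdot)$ under the convolution at $x$ and integrating along segments, we obtain for $A\in H^1(T_k)$
\begin{equation}\label{eq:ker}
|K*h(A,\cdot)|+|\nabla K*h(A,\cdot)|\le\cK*\big(\pi(A)|\nabla A|\big)
\end{equation}
with a fixed kernel $\cK\in L^1(\R^n)$. In particular, after enlarging $\cK$,
\begin{equation}\label{eq:ker2}
|\cA\phi|+|\nabla\cA\phi|\le\cK*|\nabla\phi|.
\end{equation}

\begin{lemma}\label{lem:lin}
Assume (A1), (A3) and (A4). For all $\psi\in H^1(T_k;\R^n)$,
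\[
\|\nabla\cA\psi\|^2+\|\nabla(\psi-v\cA\psi)\|^2\le CB(\psi).
\]
\end{lemma}
\begin{proof}
Both sides are $\Lambda$-invariant, so we may take $\psi\in H_\theta$. If $\theta$ stays away from $\pm\theta_c$, the claim follows from (A3) and \eqref{eq:ker2}. By conjugation it remains to consider $\theta=\theta_c+\xi$ with $\xi$ small. Write $\psi=e^{i\xi\cdot y}(\psi_0+\psi_1)$, where $\psi_0$ lies in the null space in $H_{\theta_c}$ and $\psi_1\in H_{\theta_c}$ is orthogonal to it. Then $\cA\psi=e^{i\xi\cdot y}\av{v^T\psi_0}$ and $v\cA\psi=e^{i\xi\cdot y}\psi_0$. By (A3),
\[
\|\nabla\cA\psi\|^2\le|\xi|^2\|\psi\|^2\le C|\xi|^2\|\nabla\psi\|^2\le CB(\psi).
\]
The polynomial $\xi\mapsto B(e^{i\xi\cdot y}\psi_0)$ is non-negative and vanishes at $0$, so it is at most $C|\xi|^2\|\psi\|^2\le CB(\psi)$. Since $B^{1/2}$ is a seminorm, $B(e^{i\xi\cdot y}\psi_1)\le CB(\psi)$. For small $\xi$ the left hand side is at least $c\|\psi_1\|_{H^1}^2$.
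\end{proof}

\subsection{The reduced energy}
In case (L) we let the wave vector vary by a change of variables. For small $\kappa\in\R^n$ set $M:=\mathrm{Id}+e_1\otimes\kappa$. In case (P) the parameter $\kappa$ is absent and $M:=\mathrm{Id}$. With $\lambda:=(F,\kappa)$ and $\lambda_c:=(F_c,0)$ define
\[
V_\lambda(y,G):=W(y,F+\nabla\varphi_c(y)+GM).
\]
In case (L), $M$ changes only $y_1$, on which $W$ and $\varphi_c$ do not depend. Hence the substitution $\varphi(y)=\varphi_c(y)+\phi(My)$ gives, for every small $\kappa$,
\begin{equation}\label{eq:mc2}
W_\ho(F)=\inf_k\ \inf_{\phi\in H^1(T_k)}\av{V_\lambda(y,\nabla\phi)} .
\end{equation}

By (A2), $u_c$ is an equilibrium. We apply the implicit function theorem in the space of Lipschitz, piecewise $C^{1,1/8}$ maps on $T_1$. For $\lambda$ near $\lambda_c$ and $|a|\le2a_0$, with $a_0$ small, it gives a locally unique solution $U=U_\lambda(a,y)$, $\zeta\in\R^d$ of
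\[
-\dv_y\Sigma=v\zeta,\qquad\Sigma:=DV_\lambda(y,\nabla_yU),\qquad\av U=0,\qquad\av{v^TU}=a .
\]
The solution is smooth in $(\lambda,a)$, with $U_{\lambda_c}(0,\cdot)=0$ and $\partial_aU_{\lambda_c}(0,\cdot)=v$. By uniqueness,
\begin{equation}\label{eq:equiv}
U_\lambda(a,y+z)=U_\lambda(e^{i\theta_c\cdot z}a,y)\qquad(z\in\Lambda).
\end{equation}
So $a=0$ is the principal branch, and means over $T_1$ are even, respectively radial, in $a$. They are therefore smooth functions of $|a|^2$, and we may write
\[
\av{V_\lambda(y,\nabla U_\lambda(a,\cdot))}=E(\lambda,|a|^2),\qquad E(\lambda,r)=W_\pr(F)+r\,\mathsf m(\lambda,r).
\]
Differentiating with respect to $a$ and $F$ gives
\begin{equation}\label{eq:EL}
-\dv_y\Sigma=2\,\partial_rE\;va,\qquad\av\Sigma=\partial_FE\,M^T .
\end{equation}
By \eqref{eq:equiv} there are smooth $\R^n$-valued functions $\alpha,\beta$ of $(\lambda,|a|^2)$ with
\begin{equation}\label{eq:beta}
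\av{\partial_aU^T\Sigma}=a\otimes\alpha+a^\perp\otimes\beta,\qquad\beta=(\theta_c\cdot e_1)^{-1}M\partial_\kappa\mathsf m ,
\end{equation}
where the second term is absent in case (P). To get the formula for $\beta$, note that $\partial_{y_1}U=(\theta_c\cdot e_1)\,\partial_aU\,a^\perp$ and $\av{\Sigma^T\partial_{y_1}U}=M\partial_\kappa E$.

The number $2\mathsf m(\lambda,0)$ is the minimum of the second variation at the principal solution among $\psi\in H^1(T_1)$ with $|\av{v^T\psi}|=1$. Thus $\mathsf m(\lambda_c,0)=0$. The substitution $y\mapsto My$ turns $\theta_c$ into $M^T\theta_c=\theta_c+(\theta_c\cdot e_1)\kappa$. So in case (L), (A3) gives $\mathsf m(F_c,\kappa,0)\ge c|\kappa|^2$, and
\begin{equation}\label{eq:kk}
\partial_\kappa\mathsf m(\lambda_c,0)=0,\qquad\partial_\kappa^2\mathsf m(\lambda_c,0)>0 .
\end{equation}

\subsection{Coupling to long waves}
Set $g:=\partial_r^2E(\lambda_c,0)$, $b:=\partial_F\partial_rE(\lambda_c,0)$ and
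\[
\LL_\ho[G]:=D^2W_\pr(F_c)[G,G]=\min_{\psi\in H_0}\av{\LL(G+\nabla\psi):\overline{(G+\nabla\psi)}} .
\]
Testing (A3) with $e^{it\xi\cdot y}(\eta/(it)+\psi)$, $\psi\in H_0$, and letting $t\to0$ gives $\LL_\ho[\eta\otimes\xi]\ge c|\eta|^2|\xi|^2$. So we can define
\[
\gamma:=\max\big\{(b:G)^2/\LL_\ho[G]:\ \operatorname{rank}G=1\big\}.
\]

\begin{lemma}\label{lem:LP}
We have $g>\gamma$. Moreover, for all $\rho,A,w\in H^1(T_k)$ with values in $\R$, $\R^d$, $\R^n$, and with $\psi:=vA+w$,
\[
\tfrac g2\|\rho\|^2+\av{\rho\,b:\nabla w}+\tfrac12B(\psi)\ge c\big(\|\rho\|^2+B(\psi)\big)-C\|\nabla\rho\|\big(\|\nabla A\|+\|\nabla w\|\big).
\]
\end{lemma}
\begin{proof}
\step1 For small $c_0>0$ the integrand $W'(y,F):=W(y,F)-c_0\,\omega(|F-\nabla u_c(y)|)$ satisfies (W1), and $W'_\ho(F_c)=W_\pr(F_c)$ by (A2). The function $W'_\ho$ is rank-one convex and lies below $W_\pr$. Hence for $G$ of rank at most one,
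\[
W'_\ho(F_c+tG)\ge W_\pr(F_c)+t\,DW_\pr(F_c):G .
\]
We bound the left hand side from above by the test function $U_\lambda(a,\cdot)$ with $\lambda=(F_c+tG,0)$ and $|a|^2=tr$. Dividing by $t^2$ and letting $t\downarrow0$ gives
\[
\tfrac12\LL_\ho[G]+r\,b:G+\big(\tfrac g2-c_1\big)r^2\ge0\qquad(r\ge0),
\]
where $c_1=c_0\av{|\nabla v\,\hat a|^4}>0$ for a unit vector $\hat a$. Therefore $g\ge\gamma+2c_1$.

\step2 Let $\theta\neq0$ be small and $\psi\in H_\theta$. Write $e^{-i\theta\cdot y}\psi=\eta/(i|\theta|)+\tilde\psi$ with $\tilde\psi\in H_0$ of mean zero, and put $\xi=\theta/|\theta|$. Then
\[
e^{-i\theta\cdot y}\nabla\psi=\eta\otimes\xi+\nabla\tilde\psi+i\tilde\psi\otimes\theta .
\]
Poincar\'e's inequality and (A3) give $\|\tilde\psi\|^2\le C\|\nabla\psi\|^2\le CB(\psi)$. So $\LL_\ho[\eta\otimes\xi]\le(1+C|\theta|)B(\psi)$, and
\[
|\av{e^{-i\theta\cdot y}b:\nabla\psi}|^2=|b:\eta\otimes\xi|^2\le\gamma(1+C|\theta|)B(\psi).
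\]

\step3 Choose $\epsilon_1\le\epsilon_0$ so small that Step 2 applies for $|\theta|<\epsilon_1$ and $\gamma':=\gamma(1+C\epsilon_1)<g$. Let $\rho_0$ be the part of $\rho$ with frequencies of length less than $\epsilon_1$. Then $\|\rho-\rho_0\|\le C\|\nabla\rho\|$. Summing Step 2 over $\theta$ gives $\av{\rho_0\,b:\nabla\psi}^2\le\gamma'\|\rho\|^2B(\psi)$. Finally, $v^Tb\nabla\rho_0$ has no frequencies shorter than $\epsilon_0$, whence
\[
|\av{\rho_0\,b:\nabla(vA)}|=|\av{(v^Tb\nabla\rho_0)\cdot A}|\le C\|\nabla\rho\|\,\|\nabla A\| .
\]
Since $w=\psi-vA$ and $\gamma'<g$, the claim follows.
\end{proof}

\subsection{Selection of amplitude and wave vector}
By \eqref{eq:kk}, for $(F,r)$ near $(F_c,0)$ the function $\mathsf m(F,\cdot,r)$ has a unique small minimizer $\kappa(F,r)$, which is smooth. Put
\[
E_*(F,r):=E(F,\kappa(F,r),r),\qquad m(F):=\partial_rE_*(F,0).
\]
Then $m(F_c)=0$, $Dm(F_c)=b$ and $\partial_r^2E_*(F_c,0)=g>0$. So $E_*(F,\cdot)$ has a unique small minimizer $r(F)\ge0$, and it is Lipschitz in $F$. It vanishes if $m(F)\ge0$. On $\{m<0\}$ it is comparable to $|m(F)|$ and is the restriction of a smooth function.

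\emph{From now on $r:=r(F)$, $\lambda:=(F,\kappa(F,r(F)))$ and $\nu:=\partial_rE(\lambda,r)$.} By construction
\begin{equation}\label{eq:sel}
\nu\ge0,\qquad\nu r=0,\qquad\partial_\kappa\mathsf m(\lambda,r)=0,\qquad r+\nu+|\lambda-\lambda_c|\le C|F-F_c| .
\end{equation}
Our candidate for the ground state is the equilibrium
\begin{equation}\label{eq:uF}
u_F(y):=Fy+\varphi_c(y)+U_\lambda(a,My),\qquad|a|^2=r,
\end{equation}
and in case (L) we set $\theta(F):=M^T\theta_c$.

\section{The energy of modulated states}\label{sec:id}
We call $(A,w)\in H^1(T_k;\R^d\times\R^n)$ \emph{admissible} if $|A|\le2a_0$. For such a pair we write
\[
X:=(\nabla A,\nabla w),\qquad\rho:=|A|^2-r,\qquad\cD:=\av{\rho^2+|X|^2}.
\]
The next lemma shows that the excess energy of $U_\lambda(A(x),x)+w(x)$ is of second order in $(\rho,X)$, apart from a term with the factor $\nu$. It is not required that $A$ varies slowly.

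\begin{lemma}\label{lem:id}
For $F$ near $F_c$, every admissible pair and $\phi:=U_\lambda(A,\cdot)+w$,
\begin{equation}\label{eq:id}
\av{V_\lambda(x,\nabla\phi)}-E(\lambda,r)=\av{\cE_F(x,A,X)},
\end{equation}
where, with $\rho=|a|^2-r$,
\[
\cE_F(y,a,X)=\nu\big(|a|^2+\mathsf n_F(y,a)[a,X]\big)+\mathsf g_F(a)\rho^2+\rho\,\mathsf b_F(y,a):X+\mathsf q_F(y,a,X).
\]
The bilinear form $\mathsf n_F$ and the coefficients $\mathsf g_F,\mathsf b_F$ are bounded and Lipschitz in $(F,a)$, uniformly in $y$. We have $\mathsf g_{F_c}(0)=g/2$, $\mathsf b_{F_c}(y,0):X=b:\nabla w$, $\mathsf q_F(y,a,0)=0$, and
\begin{align}
|\mathsf q_F(y,a,X)-\mathsf q_{F_c}(y,a',X')|&\le C(|F-F_c|+|a-a'|)|X|^2\notag\\
&\quad+C(|X|+|X'|)|X-X'|,\label{eq:q1}\\
|\mathsf q_{F_c}(y,0,X)-\cB(y,X)|&\le C\min\{|X|^3,|X|^2\}.\label{eq:q2}
\end{align}
Here $\cB$ is quadratic in $X$, and $\av{\cB(x,X)}=\frac12B(vA+w)$.
\end{lemma}
\begin{proof}
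\step1 (Expansion). Put $f(a,y):=V_\lambda(y,\nabla_yU)$. We have $\nabla\phi=\nabla_yU(A,x)+Z$ with $Z:=\partial_aU(A,x)\nabla A+\nabla w$. Hence
\[
V_\lambda(x,\nabla\phi)=f(A,x)+\Sigma(A,x):Z+R,
\]
where $R$ is the Taylor remainder. Let $\Phi:=\nabla_y\Delta_y^{-1}f$. Since the divergence of $x\mapsto\Phi(A(x),x)$ has mean zero,
\[
\av{f(A,x)}=\big\langle E(\lambda,|A|^2)-\textstyle\sum_l\partial_{a_l}\Phi(A,x)\cdot\nabla A_l\big\rangle .
\]
So the terms linear in $X$ add up to $\cJ(A,x):X$, where the matrix $\cJ$ consists of the $d$ rows $\Sigma^T\partial_{a_l}U-\partial_{a_l}\Phi$ and the $n$ rows of $\Sigma$. By \eqref{eq:EL} and $\partial_{a_l}f=\Sigma:\nabla_y\partial_{a_l}U$,
\[
\dv_y\big(\Sigma^T\partial_{a_l}U-\partial_{a_l}\Phi\big)=2\,\partial_rE\,\big(a_l-va\cdot\partial_{a_l}U\big).
\]
Thus the divergence of each row of $\cJ$ has the form $\partial_rE(\lambda,|a|^2)\,h(a,y)\cdot a$ with a bounded function $h$. This cancellation is the key point.

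\step2 (The oscillating part of $\cJ$). Let $J$ be a row of $\cJ$ and let $\chi$ be the corresponding component of $(A,w)$. With summation over repeated indices,
\[
J_i=\av{J_i}+\partial_rE\;\partial_{y_i}\Delta_y^{-1}(h\cdot a)+\partial_{y_j}\sigma_{ij},\qquad\sigma_{ij}:=\Delta_y^{-1}(\partial_{y_j}J_i-\partial_{y_i}J_j).
\]
The fields $\Phi$, $\nabla_y\Delta_y^{-1}h$ and $\sigma$ are smooth in $(\lambda,a)$ with values in $W^{1,p}(T_1)$ for all $p<\infty$. In particular they are bounded, together with their derivatives in $(\lambda,a)$. Since $\sigma$ is skew,
\[
\av{(\partial_{y_j}\sigma_{ij})(A,x)\,\partial_i\chi}=-\av{\partial_{a_l}\sigma_{ij}(A,x)\,\partial_jA_l\,\partial_i\chi}.
\]
We define $\mathsf q_F$ as the sum of $R$ and these quadratic expressions in $X$. Since $\partial_rE(\lambda,|a|^2)=\nu+O(\rho)$, the middle term in $J_i$ produces $\nu\,\mathsf n_F[a,X]$ and a contribution to $\mathsf b_F$ that vanishes at $a=0$.

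\step3 (The mean of $\cJ$). By \eqref{eq:EL} and \eqref{eq:beta}, the mean of $\cJ$ contributes
\[
\partial_FE(\lambda,|A|^2)M^T:\nabla w+\tfrac12\alpha(\lambda,|A|^2)\cdot\nabla|A|^2+\big(A^\perp\otimes\beta(\lambda,|A|^2)\big):\nabla A .
\]
The second term is a divergence. From the first we may subtract $\partial_FE(\lambda,r)M^T:\nabla w$, which has mean zero. In the third, $\beta(\lambda,r)=0$ by \eqref{eq:sel}. So these terms are of the form $\rho\,\mathsf b:X$, and at $(F,a)=(F_c,0)$ only $b:\nabla w$ remains. Finally, $\nu r=0$ gives $E(\lambda,|a|^2)-E(\lambda,r)=\nu|a|^2+\mathsf g_F(a)\rho^2$. This proves \eqref{eq:id}.

\step4 (The remainder). For $R$, the estimates \eqref{eq:q1} and \eqref{eq:q2} follow from (A1) where $Z$ is small, and from (W1) where $|Z|$ is bounded below. To identify $\av\cB$, apply \eqref{eq:id} at $F=F_c$ to $(tA,tw)$ with smooth $A,w$, divide by $t^2$ and let $t\to0$. The general case follows by density.
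\end{proof}

By Young's inequality the first term of $\cE_F$ is at least $-C\nu|X|^2$. Define
\[
\cR:=\big\langle\min\{1,|F-F_c|+|A|+|X|\}\,(\rho^2+|X|^2)\big\rangle\le\cD .
\]
Lemma~\ref{lem:id} gives $\av{\cE_F}\ge\frac g2\|\rho\|^2+\av{\rho\,b:\nabla w}+\frac12B(vA+w)-C\cR$. Moreover $\|\nabla\rho\|^2\le4\av{|A|^2|\nabla A|^2}\le C\cR$. Hence Lemma~\ref{lem:LP} yields, for every admissible pair,
\begin{equation}\label{eq:small}
\av{\cE_F(x,A,X)}\ge c\big(\|\rho\|^2+B(vA+w)\big)-C\sqrt{\cR\cD}.
\end{equation}

\section{Global minimality. Proof of Theorem~\ref{thm:1}.}\label{sec:min}

\begin{proposition}\label{prop:main}
There are $c>0$ and a neighborhood $\cN$ of $F_c$ with the following property. Let $F\in\cN$, $k\ge1$ and $\phi\in H^1(T_k;\R^n)$. Let $A$ be the pointwise projection of $\cA\phi$ onto the ball $\{|a|\le a_0\}$, and let $w:=\phi-U_\lambda(A,\cdot)$. Then
\[
\av{V_\lambda(x,\nabla\phi)}-E(\lambda,r)\ge c\,\big\langle(|A|^2-r)^2+|\nabla A|^2+|\nabla w|^2\big\rangle .
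\]
\end{proposition}
\begin{proof}
Denote the left hand side by $I$, and set $L_\delta:=\av{|\nabla\phi|^2\,1_{\{|\nabla\phi|>\delta\}}}$. We prove two estimates. First, there are $\delta,c_1,C_1>0$ such that for $F$ near $F_c$
\begin{equation}\label{eq:I}
I\ge c_1\cD-C_1L_\delta .
\end{equation}
Second, for this $\delta$ there is $c_2>0$ such that, for every $\epsilon>0$ and all $F$ in a neighborhood of $F_c$ depending on $\epsilon$,
\begin{equation}\label{eq:II}
I\ge c_2L_\delta-\epsilon\cD .
\end{equation}
With $\epsilon=c_1c_2/(2C_1)$ they combine to $(1+C_1/c_2)I\ge\frac12c_1\cD$, which is the claim.

\step1 (Proof of \eqref{eq:I}). Let $\psi:=vA+w=\phi-(U_\lambda(A,\cdot)-vA)$. The function $v^T(U_\lambda(a,\cdot)-va)$ has mean zero, and its derivative in $a$ is $O(|F-F_c|+|a|)$. So \eqref{eq:ker} gives $\|\cA\psi-\cA\phi\|_{H^1}^2\le C\cR$. By Lemma~\ref{lem:lin},
\[
\|X\|^2\le CB(\psi)+C\|\cA\psi-A\|^2_{H^1}\le CB(\psi)+C\cR+C\|\cA\phi-A\|_{H^1}^2 .
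\]
Together with \eqref{eq:id}, \eqref{eq:small} and Young's inequality this yields
\[
I\ge c\cD-C\cR-C\|\cA\phi-A\|_{H^1}^2 .
\]
Put $N:=|\nabla\phi|+\cK*|\nabla\phi|$. By \eqref{eq:ker2}, $|\rho|+|A|+|X|\le C(N+|F-F_c|)$, and $A=\cA\phi$ where $N\le a_0$. Hence for $|F-F_c|\le\delta_1\le a_0$,
\[
\cR+\|\cA\phi-A\|_{H^1}^2\le C\delta_1\cD+C\av{N^21_{\{N>\delta_1\}}}.
\]
We fix $\delta_1$ so small that the first term can be absorbed. Let $\delta:=\delta_1/(2+2\|\cK\|_{L^1})$ and split $|\nabla\phi|$ at the level $\delta$. The lower part contributes at most $\delta_1/2$ to $N$. So $\av{N^21_{\{N>\delta_1\}}}\le CL_\delta$, and \eqref{eq:I} follows.

\step2 (Truncation). We turn to \eqref{eq:II}. The idea is to split $(A,w)$ into a small part, to which \eqref{eq:small} applies, and a rest, to which (A2) applies. We truncate $A$ at the square root of the level used for $X$.

Let $\tau_0$ be small and $J$ large; both are fixed in Step 4. Put $\tau_j:=2^{-j}\tau_0$ and assume $|F-F_c|+r+\nu\le\tau_J/2$. Let $h:=|A|^2+|X|$, so that $h\le|\rho|+|X|+r$. With the Hardy--Littlewood maximal operator $\mathcal M$, the $L^2$ maximal inequality gives
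\[
\sum_{j=1}^J\tau_j^2\,|\{\mathcal Mh>\tau_j\}|\le C\|\mathcal M(|\rho|+|X|)\|^2\le C\cD .
\]
So there is $\tau\in\{\tau_1,\dots,\tau_J\}$ such that $S:=\{\mathcal Mh>\tau\}$ satisfies
\begin{equation}\label{eq:S}
\tau^2|S|\le C\cD/J,\qquad\av{1_S(h+\tau)^2}\le C\cD .
\end{equation}
Outside $S$, up to a null set, $(A,w)$ is $C\tau$-Lipschitz and $|A|\le\sqrt\tau$. We extend it periodically by McShane's formula and project the first component onto the ball of radius $\sqrt\tau$. This gives a pair $(A_1,w_1)$ that agrees with $(A,w)$ outside $S$ and satisfies
\[
|A_1|\le\sqrt\tau,\qquad|X_1|\le C\tau .
\]
(If $|S|=1$ we take the zero pair.) The pair $(A_2,w_2):=(A-A_1,w-w_1)$ is admissible, and $A_2=0$, $X_2=0$ almost everywhere outside $S$.

\step3 (Splitting of the energy). Outside $S$ we have $\cE_F(x,A,X)=\cE_F(x,A_1,X_1)$ and $\cE_{F_c}(x,A_2,X_2)=0$. On $S$ we have $|\cE_F(x,A_1,X_1)|\le C\tau^2$, as well as
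\[
|\rho|\le h+\tau,\qquad\big|\rho-|A_2|^2\big|\le C\sqrt{\tau(h+\tau)} .
\]
Recall that $r=\nu=0$ at $F_c$. Comparing the terms in Lemma~\ref{lem:id} one by one, we find on $S$
\[
\cE_F(x,A,X)\ge\cE_{F_c}(x,A_2,X_2)-C\sqrt\tau\,(h+\tau)^2-C\sqrt\tau\,(h+\tau)^{3/2}.
\]
The last error is at most $\frac14\epsilon'(h+\tau)^2+C_{\epsilon'}\tau^2$ for any $\epsilon'>0$. With \eqref{eq:S} we obtain
\begin{equation}\label{eq:split}
I\ge\av{\cE_F(x,A_1,X_1)}+\av{\cE_{F_c}(x,A_2,X_2)}-\big(C\sqrt{\tau}+C\epsilon'+C_{\epsilon'}/J\big)\cD .
\end{equation}

\step4 (Proof of \eqref{eq:II}). For the pair $(A_1,w_1)$ we have $\cD_1\le\cD+C\tau^2|S|\le C\cD$ and $\cR_1\le C\sqrt\tau\,\cD_1$. By \eqref{eq:small},
\[
\av{\cE_F(x,A_1,X_1)}\ge-C\tau^{1/4}\cD .
\]
Let $\phi_2:=U_{\lambda_c}(A_2,\cdot)+w_2$. By \eqref{eq:id} at $F_c$ and (A2),
\[
\av{\cE_{F_c}(x,A_2,X_2)}\ge c\av{\omega(|\nabla\phi_2|)} .
\]
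Moreover $|\nabla\phi-\nabla\phi_2|\le C\sqrt\tau(1+|X|)$. Let $\tau_0$ be so small that $C\sqrt{\tau_0}\le\delta/4$. At a point where $|\nabla\phi|>\delta$, either $|\nabla\phi_2|\ge\frac12|\nabla\phi|$ or $|\nabla\phi|\le4C\sqrt\tau|X|$. Hence
\[
\av{\cE_{F_c}(x,A_2,X_2)}\ge c_2L_\delta-C\tau\cD ,
\]
where $c_2$ depends only on $\delta$ and the constant in (A2). We insert both bounds into \eqref{eq:split}. Choosing $\epsilon'$ and $\tau_0$ small, and then $J$ large, gives \eqref{eq:II}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Proposition~\ref{prop:main} and \eqref{eq:mc2} show that \eqref{eq:uF} is a ground state and that
\begin{equation}\label{eq:exact}
W_\ho(F)=E(\lambda,r)=\min_{\kappa,\ s\ge0\text{ small}}E(F,\kappa,s).
\end{equation}
The asymptotic formula follows from
\[
E_*(F,s)=W_\pr(F)+m(F)s+\tfrac12\big(g+O(|F-F_c|+s)\big)s^2 .
\]
The periods of $\nabla u_F$ are read off from \eqref{eq:equiv} and $\av{v^TU}=a$. In case (P) we have $2\Lambda\subset\cL$, so $W_\ho=W_\ho^{(2)}$. A $\Lambda$-periodic $\phi$ has $\cA\phi=0$, so $W^{(1)}_\ho(F)\ge W_\ho(F)+cr^2$.

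It remains to prove uniqueness. Let $Fy+\varphi_c(y)+\phi(My)$ be a ground state, with any lattice of periods. We cut off $\phi$ in a layer of unit width at the boundary of a cell of $k\cL$. This gives $\phi_k\in H^1(T_k)$ with $\av{V_\lambda(x,\nabla\phi_k)}\to E(\lambda,r)$. By Proposition~\ref{prop:main} the associated pairs satisfy $\cD\to0$. So for each $R$ there are $z_k\in\cL$ such that $\phi_k=\phi$ on $B_R(z_k)$ and $\int_{B_R(z_k)}\rho_k^2+|X_k|^2\to0$. Along a subsequence,
\[
\nabla\phi(z_k+\cdot)\to\nabla U_\lambda(a,\cdot)\quad\text{in }L^2(B_R),\qquad\text{for some $a$ with }|a|^2=r .
\]
The $\Lambda$-translates of $\nabla\phi$ form a compact subset of $L^2_{\rm loc}$. Letting $R\to\infty$, we see that one of them equals some $\nabla U_\lambda(a,\cdot)$ with $|a|^2=r$. By \eqref{eq:equiv} all of these are translates of each other.
\end{proof}

\begin{remark}\label{rem:param}
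Let $\widetilde W$ be smooth and $\Lambda$-invariant, and let it vanish for large $|F|$. We may replace $W$ by $W+\eta\widetilde W$ and the parameter $F$ by $(F,\eta)$ near $(F_c,0)$. The proofs are unchanged, because (A2) and (A3) are used only at $\lambda_c$. Thus Proposition~\ref{prop:main} and the description of the ground states persist for small $\eta$. Where $r=0$ we have $|\nabla\phi-\nabla U_\lambda(0,\cdot)|\le C(|A|+|X|)$ and $\omega(|A|+|X|)\le C(\rho^2+|X|^2)$. There Proposition~\ref{prop:main} shows that the principal solution of the perturbed energy satisfies (A2).
\end{remark}

\section{Commutativity and its failure. Proof of Theorem~\ref{thm:2}.}\label{sec:comm}
\step1 (Ellipticity). On $\{m>0\}$ we have $W_\ho=W_\pr$, and the Hessian is close to $\LL_\ho$. On $\{m<0\}$ we have $W_\ho(F)=E_*(F,r(F))$ with $\partial_rE_*=0$. This function is smooth, and its Hessian tends to $\LL_\ho[G]-(b:G)^2/g$ as $F\to F_c$. Both limits are positive on rank-one matrices, the second because $g>\gamma$.

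\step2 (The homogenized second variation). Let $F'\mapsto u(F')$ be a smooth family of equilibria with mean gradient $F'$ and a \emph{fixed} lattice of periods, such that $u(F)=u_F$. Let $\mathsf w(F')$ be its mean energy. We claim that
\begin{equation}\label{eq:Q}
Q^F_\ho(G)=\tfrac12D^2\mathsf w(F)[G,G].
\end{equation}
Since $u_F$ is a ground state, the second variation is non-negative on every multiple of the period cell. So the linearized cell problem on each such multiple is convex. The derivative $\dot u$ of the family in direction $G$ solves its Euler--Lagrange equation and is therefore a minimizer. Differentiating the mean energy twice and using the equilibrium equation gives $D^2\mathsf w(F)[G,G]=\av{D^2W(y,\nabla u_F)[\nabla\dot u,\nabla\dot u]}$. This proves \eqref{eq:Q}.

\step3 (Conclusion). If $m(F)\ge0$ we use the principal branch and get $Q^F_\ho=\frac12D^2W_\pr(F)$. This proves (1) on $\{m>0\}$. It also proves (3), with $g_F=\partial_r^2E_*(F,0)$, by minimizing $E_*(F+G,\cdot)$.

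If $m(F)<0$, let $r(F',\kappa)>0$ solve $\partial_rE=0$ for $(F',\kappa)$ near $\lambda$, and put $\mathsf w(F',\kappa):=E(F',\kappa,r(F',\kappa))$. For frozen $\kappa$ this is the energy of a family as in Step 2, so $Q^F_\ho=\frac12\partial_F^2\mathsf w(\lambda)$. In case (P) we have $\mathsf w=W_\ho$, which completes the proof of (1). In case (L) we have $W_\ho(F)=\mathsf w(F,\kappa(F))$ and $\partial_\kappa\mathsf w(F,\kappa(F))=0$, where $\kappa(F):=\kappa(F,r(F))$. Therefore
\[
Q^F_\ho(G)-\tfrac12D^2W_\ho(F)[G,G]=\tfrac12\,\partial_\kappa^2\mathsf w\,[D\kappa\,G,D\kappa\,G].
\]
By \eqref{eq:sel}, $\partial_\kappa\partial_rE=O(r)$, so
\[
\partial_\kappa^2\mathsf w=\partial^2_\kappa E-\frac{\partial_\kappa\partial_rE\otimes\partial_\kappa\partial_rE}{\partial_r^2E}=r\big(\partial_\kappa^2\mathsf m+O(r)\big).
\]
Now (2) follows from \eqref{eq:kk}, since $r$ is comparable to $|m(F)|$ and $D\theta=(\theta_c\cdot e_1)D\kappa$.\qed

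\section{Examples. Proof of Theorem~\ref{thm:3}.}\label{sec:ex}
We construct a compressible neo-Hookean laminate with two stiff layers per period, which wrinkles under compression. Its second variation has the form $\av{\mu|\nabla\phi|^2+2p\det\nabla\phi}$. Positivity of such forms has been studied in \cite{BKV}.

\step1 (A critical pressure field). We claim that there are smooth $1$-periodic functions $\mu>0$ and $p$ of $y_2$, and a number $\xi_c>0$, with the following properties. If $f(y_2+1)=e^{i\theta_2}f(y_2)$ with $|\theta_2|\le\pi$, and $\xi\in\R$, then
\begin{equation}\label{eq:b}
\begin{aligned}
\mathfrak b_\xi(f)&:=\int_0^1\mu(|f'|^2+\xi^2|f|^2)+\xi p'|f|^2\,dy_2\\
&\ge c\min\{1,(\xi-\xi_c)^2+\theta_2^2\}\int_0^1|f'|^2+\xi^2|f|^2\,dy_2 .
\end{aligned}
\end{equation}
Moreover, the periodic null space of $\mathfrak b_{\xi_c}$ is spanned by a function $f_c>0$.

The period can be normalized afterwards by a dilation. In the variable $s$ with $dy_2=\mu\,ds$ the form is $\int|f_s|^2+(\xi^2\mu^2+\xi p_s)|f|^2\,ds$. Let $\delta_\epsilon\ge0$ be a smooth approximate identity on $\R/4\Z$, let $t\in[0,2]$, and put
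\[
\mu^2:=\epsilon+\delta_\epsilon(s)+3\delta_\epsilon(s-2),\qquad p_s:=t\big(\delta_\epsilon(s-2)-\delta_\epsilon(s)\big).
\]
For $|\xi|\ge4$ we have $\xi^2\mu^2+\xi p_s\ge\frac12\xi^2\mu^2$, which gives \eqref{eq:b}.

Let $D_\epsilon(\xi,t)+2$ be the trace of the monodromy matrix of $f_{ss}=(\xi^2\mu^2+\xi p_s)f$. The function $D_\epsilon$ is entire, and it is divisible by $\xi^2$ because $p_s$ has mean zero. As $\epsilon\to0$ the potential tends to two point masses of weights $V_0=\xi^2-t\xi$ and $V_1=3\xi^2+t\xi$. Multiplying the transfer matrices, we get locally uniformly on $\C^2$
\[
D_\epsilon(\xi,t)\to4(V_0+V_1+V_0V_1)=4\xi^2\big(4-t^2-2t\xi+3\xi^2\big).
\]
The last bracket has minimum $4-\frac43t^2$, attained at $\xi=t/3$. We fix a small $\epsilon$. Then $D_\epsilon/\xi^2$ is uniformly convex in $\xi\in[-4,4]$, and there is a first $t_\epsilon$, close to $\sqrt3$, at which it has a zero $\xi_c>0$. This zero is unique and of order exactly two.

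For $\xi\ne0$ the lowest periodic eigenvalue $\lambda_1(\xi)$ is positive at $t=0$, and it can vanish only where $D_\epsilon=0$. So at $t=t_\epsilon$ we have $\lambda_1\ge0$ and $\lambda_1(\xi_c)=0$. The monodromy is Lipschitz in the spectral parameter, whence $\lambda_1\ge cD_\epsilon\ge c\,\xi^2(\xi-\xi_c)^2$ on $[-4,4]$. Dividing $f$ by the positive eigenfunction and using Poincar\'e's inequality for quasi-periodic functions gives
\[
\mathfrak b_\xi(f)\ge c\big(\xi^2(\xi-\xi_c)^2+\theta_2^2\big)\int|f|^2 .
\]
An integration by parts gives $\mathfrak b_\xi(f)\ge c\int|f'|^2-C\xi^2\int|f|^2$. The two bounds imply \eqref{eq:b}.

\step2 (The laminate). Subtracting a constant, we may assume $p<-\mu$. Let $\sigma\ne0$, and let $\alpha>0$ be so small that $J:=-\alpha^2p/\mu<1$. Define $u_c$ by
\[
\nabla u_c=\begin{pmatrix}\alpha&\beta_1\\0&\beta_2\end{pmatrix},\qquad\beta_1:=\frac\sigma\mu,\qquad\beta_2:=-\frac{\alpha p}\mu,\qquad\text{so that }\det\nabla u_c=J\in(0,1).
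\]
Set
\[
W_0(y,F):=\tfrac12\mu(y_2)|F|^2+H(y_2,\det F),\qquad\partial_t^2H(y_2,t)=c(y_2)\frac{(t-J(y_2))^2}{(1+t^2)^2},
\]
with $H=\partial_tH=-\mu$ at $t=1$, and with $c(y_2)>0$ chosen such that $\partial_tH=p$ at $t=J$. The function $H$ is convex and Lipschitz in $t$, and $H+\mu t\ge c\min\{(t-1)^2,|t-1|\}$. In terms of signed singular values $s_1,s_2$,
\[
W_0=\tfrac12\mu(s_1-s_2)^2+H(y_2,s_1s_2)+\mu s_1s_2\ge c\dist^2(F,SO(2)).
\]
So $W_0$ is smooth, frame indifferent, isotropic and polyconvex, vanishes at the identity, and satisfies (W1). The stress $\mu\nabla u_c+p\cof\nabla u_c$ has the constant second column $\sigma e_1$, so $u_c$ is an equilibrium. The second variation is $B(\phi)=\av{\mu|\nabla\phi|^2+2p\det\nabla\phi}$.

We identify the target $\R^2$ with $\C$. Then $B(e^{i\xi y_1}f(y_2))=\mathfrak b_\xi(f)$. For a complex Bloch wave with $\psi_1\pm i\psi_2=e^{i\xi y_1}f_\pm$ we get $2B(\psi)=\mathfrak b_\xi(f_+)+\mathfrak b_{-\xi}(\bar f_-)$. By Step 1, (A3) and (L) hold with $\theta_c=(\xi_c,0)$, and $va=a\,e^{i\xi_cy_1}f_c$ if $\av{f_c^2}=1$. The function $f_c$ is not constant, because $\xi_c\mu+p'$ has positive mean. For $j(G):=\cof\nabla u_c:G$ we compute
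\begin{equation}\label{eq:j}
j\big(\nabla(e^{i\xi_cy_1}f)\big)=\operatorname{Im}\big[e^{i\xi_cy_1}\big(\alpha f'-\xi_c\beta_2f-i\xi_c\beta_1f\big)\big].
\end{equation}

\step3 (Verification of (A2)). For periodic $\phi$ we have the identity
\[
\av{W_0(y,\nabla u_c+\nabla\phi)-W_0(y,\nabla u_c)}=\tfrac12B(\phi)+\av{\Psi(y,\nabla\phi)},
\]
where $\Psi(y,G):=H(y_2,J+t)-H(y_2,J)-pt\ge c\min\{t^4,|t|\}$ with $t=t(G):=j(G)+\det G$. Let $Y$ be a cell of $\cL$. We claim that for all $G\in L^2(Y)$ and $a\in\C$,
\begin{equation}\label{eq:cell}
\omega(|a|)\le C\int_Y\Psi(y,G)+|G-\nabla v\,a|^2\,dy .
\end{equation}
By \eqref{eq:j}, $j(\nabla v\,a)$ is a sine wave in $y_1$ with amplitude at least $c|a|$. On the other hand $\det(\nabla v\,a)=-\xi_cf_cf_c'|a|^2$ does not depend on $y_1$. Hence $|t(\nabla v\,a)|\ge c(|a|+|a|^2)$ on a subset of $Y$ of measure at least $c$. At each point of this set, either $|G-\nabla v\,a|\ge c'|a|$, or $|t(G)|\ge\frac c2(|a|+|a|^2)$ and thus $\Psi\ge c\,\omega(|a|)$. This proves \eqref{eq:cell}.

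We apply \eqref{eq:cell} on each cell of $T_k$, with $G=\nabla\phi$ and with $a$ the mean of $\cA\phi$ over the cell. By Lemma~\ref{lem:lin} and Poincar\'e's inequality, $|\nabla\phi-\nabla v\,a|^2$ has mean at most $CB(\phi)$. Since $\omega(|G|)\le C\omega(|a|)+C|G-\nabla v\,a|^2$, (A2) follows.

\step4 (Case (L)). Let $\chi(F)$ be a smooth function of $|F|^2$ and $\det F$, compactly supported in $\{\det F<1\}$ and equal to $1$ near the range of $\nabla u_c$. For smooth periodic $q(y_2)$ and small $\eta\ne0$ put
\begin{equation}\label{eq:cubic}
W:=W_0+\tfrac\eta6\,q\,\chi(F)\,(\det F-J)^3 .
\end{equation}
The structural properties of $W_0$ are preserved, because $\frac12\mu|F|^2$ is uniformly convex and $W_0\ge c$ on the support of $\chi$. The equilibrium $u_c$ and the form $B$ are unchanged, so $r=0$ at $F_c$. By Remark~\ref{rem:param}, (A2) holds for $W$.

Let $\dot J_G$ be the derivative of the Jacobian along the principal branch in direction $G$, and let $\psi_\kappa$ be the minimizer defining $\mathsf m(F_c,\kappa,0)$, written in the original variables. Neither depends on $\eta$. Since $\partial_t^2H=\partial_t^3H=0$ at $t=J$,
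\begin{equation}\label{eq:dm}
\partial_F\mathsf m(F_c,\kappa,0):G=\tfrac\eta2\av{q\,\dot J_G\,j(\nabla\psi_\kappa)^2}.
\end{equation}
Along the principal branch $p$ is constant to first order, and $\mu\beta_2+p\alpha$ is independent of $y_2$. Varying this constant and $\alpha$ shows that $\dot J_G$ runs through the span of $1/\mu$ and $p/\mu$.

Take $\kappa=\theta_2e_2/\xi_c$. Then $\psi_\kappa=e^{i\xi_cy_1}f_c\,z$, where $z(y_2+1)=e^{i\theta_2}z(y_2)$ and $z$ minimizes $\mathfrak b_{\xi_c}(f_cz)=\int\mu f_c^2|z'|^2$ subject to $\av{f_c^2e^{-i\theta_2y_2}z}=1$. The Lagrange multiplier is $O(\theta_2^2)$. Hence $z=1+i\theta_2\vartheta+O(\theta_2^2)$ with real $\vartheta$ and $\vartheta'=c_3/(\mu f_c^2)$, $c_3>0$. By \eqref{eq:j}, the mean of $j(\nabla\psi_\kappa)^2$ over $y_1$ is $\Omega_0+\theta_2\Omega_1+O(\theta_2^2)$, where
\[
2\Omega_0=(\alpha f_c'-\xi_c\beta_2f_c)^2+\xi_c^2\sigma^2f_c^2/\mu^2,\qquad\Omega_1=-c_3\alpha\xi_c\sigma/\mu^2 .
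\]
Since $f_c$ is not constant, $\Omega_1/\Omega_0$ is constant for at most one value of $\sigma^2>0$. We choose $\sigma$ otherwise. As $p$ is not constant either, there are two points at which both $p$ and $\Omega_1/\Omega_0$ take different values. Let $q$ consist of two narrow bumps at these points. Then the matrix with rows $(\av{q\Omega_i/\mu},\av{qp\Omega_i/\mu})$, $i=0,1$, is invertible. By \eqref{eq:dm}, $b$ and $\partial_{\kappa_2}\partial_F\mathsf m(\lambda_c,0)$ are linearly independent. In particular $Dm(F_c)=b\ne0$.

Choose $G$ with $b:G=0$ and $\partial_{\kappa_2}\partial_F\mathsf m(\lambda_c,0):G\ne0$. As $F\to F_c$ in $\{m<0\}$, we have $Dr(F):G\to-b:G/g=0$, and so
\[
D\kappa(F)G\to-(\partial_\kappa^2\mathsf m)^{-1}\big(\partial_\kappa\partial_F\mathsf m:G\big)\neq0 .
\]
After shrinking $\cN$ we get $D\theta\ne0$ on $\{m<0\}$.

\step5 (Case (P)). Let $\Lambda':=(\pi/\xi_c)\Z\times\Z$. Let $v_1,v_2$ be the columns of $v$, and set
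\[
S_i:=\sym(\nabla u_c^T\nabla v_i),\qquad S:=|S_1|^2S_2-(S_1:S_2)S_1 .
\]
Then $S:S_1=0$. Where $f_c'=0$ the matrices $S_1,S_2$ are linearly independent, so $S:S_2\not\equiv0$. The field $S$ changes sign under the shift by $\pi e_1/\xi_c$. Hence for small $\eta_1>0$
\[
W_1:=W_0+\eta_1\chi(F)\big(S:(F^TF-\nabla u_c^T\nabla u_c)\big)^2
\]
is $\Lambda'$-periodic and has the structural properties required in the theorem. The added term is non-negative and vanishes at $\nabla u_c$. So (A2) and the inequality in (A3) are inherited from $W_0$. For $\Lambda'$ the wave vectors $\pm\theta_c$ coincide and are non-zero, and the null space is reduced from the span of $v_1,v_2$ to the span of $v_1$. Thus (A3) and (P) hold.

Finally we add to $W_1$ the cubic term of \eqref{eq:cubic}, with $q:=\dot J_G$ computed for $W_1$ and $G=F_c$. Here $q\not\equiv0$, because $\av q=2\det F_c>0$. As in Step 4 the hypotheses persist, and $b:G$ changes by $\frac\eta2\av{q^2j(\nabla v_1)^2}$. This is non-zero, since $j(\nabla v_1)\ne0$ almost everywhere by \eqref{eq:j}. Hence $Dm(F_c)\ne0$ for all small $\eta\ne0$.\qed

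\begin{thebibliography}{99}
\bibitem{AF} E.~Acerbi, N.~Fusco, Semicontinuity problems in the calculus of variations, Arch. Ration. Mech. Anal. 86 (1984).
\bibitem{BG} M.~Barchiesi, A.~Gloria, New counterexamples to the cell formula in nonconvex homogenization, Arch. Ration. Mech. Anal. 195 (2010).
\bibitem{BBDPM} K.~Bertoldi, M.~Boyce, S.~Deschanel, S.~Prange, T.~Mullin, Mechanics of deformation-triggered pattern transformations and superelastic behavior in periodic elastomeric structures, J. Mech. Phys. Solids 56 (2008).
\bibitem{BKV} J.~Bevan, M.~Kru\v z\'ik, J.~Valdman, Hadamard's inequality in the mean, arXiv:2306.11022.
\bibitem{Br} A.~Braides, Homogenization of some almost periodic coercive functional, Rend. Accad. Naz. Sci. XL Mem. Mat. 9 (1985).
\bibitem{CET} C.~Combescure, R.~S.~Elliott, N.~Triantafyllidis, Deformation patterns and their stability in finitely strained circular cell honeycombs, J. Mech. Phys. Solids 142 (2020).
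\bibitem{CDKM} S.~Conti, G.~Dolzmann, B.~Kirchheim, S.~M\"uller, Sufficient conditions for the validity of the Cauchy--Born rule close to $SO(n)$, J. Eur. Math. Soc. 8 (2006).
\bibitem{FMP} I.~Fonseca, S.~M\"uller, P.~Pedregal, Analysis of concentration and oscillation effects generated by gradients, SIAM J. Math. Anal. 29 (1998).
\bibitem{FT} G.~Friesecke, F.~Theil, Validity and failure of the Cauchy--Born hypothesis in a two-dimensional mass-spring lattice, J. Nonlinear Sci. 12 (2002).
\bibitem{GMT} G.~Geymonat, S.~M\"uller, N.~Triantafyllidis, Homogenization of nonlinearly elastic materials, microscopic bifurcation and macroscopic loss of rank-one convexity, Arch. Ration. Mech. Anal. 122 (1993).
\bibitem{GiM} A.~Giuliani, S.~M\"uller, Striped periodic minimizers of a two-dimensional model for martensitic phase transitions, Comm. Math. Phys. 309 (2012).
\bibitem{GN} A.~Gloria, S.~Neukamm, Commutability of homogenization and linearization at identity in finite elasticity and applications, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 28 (2011).
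\bibitem{GrM} Y.~Grabovsky, T.~Mengesha, Sufficient conditions for strong local minima: the case of $C^1$ extremals, Trans. Amer. Math. Soc. 361 (2009).
\bibitem{JS} M.~Jesenko, B.~Schmidt, Closure and commutability results for $\Gamma$-limits and the geometric linearization and homogenization of multiwell energy functionals, SIAM J. Math. Anal. 46 (2014).
\bibitem{JKO} V.~V.~Jikov, S.~M.~Kozlov, O.~A.~Oleinik, Homogenization of Differential Operators and Integral Functionals, Springer, 1994.
\bibitem{Ko} W.~T.~Koiter, On the stability of elastic equilibrium, thesis, Delft, 1945.
\bibitem{LP} A.~I.~Larkin, S.~A.~Pikin, Phase transitions of the first order but nearly of the second, Sov. Phys. JETP 29 (1969).
\bibitem{LN} Y.~Y.~Li, L.~Nirenberg, Estimates for elliptic systems from composite material, Comm. Pure Appl. Math. 56 (2003).
\bibitem{M87} S.~M\"uller, Homogenization of nonconvex integral functionals and cellular elastic materials, Arch. Ration. Mech. Anal. 99 (1987).
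\bibitem{M93} S.~M\"uller, Singular perturbations as a selection criterion for periodic minimizing sequences, Calc. Var. Partial Differential Equations 1 (1993).
\bibitem{MN} S.~M\"uller, S.~Neukamm, On the commutability of homogenization and linearization in finite elasticity, Arch. Ration. Mech. Anal. 201 (2011); arXiv:1011.3783.
\bibitem{NR} S.~Neukamm, K.~Richter, Linearization and homogenization of nonlinear elasticity close to stress-free joints, arXiv:2406.04831.
\bibitem{NS1} S.~Neukamm, M.~Sch\"affner, Quantitative homogenization in nonlinear elasticity for small loads, Arch. Ration. Mech. Anal. 230 (2018); arXiv:1703.07947.
\bibitem{NS2} S.~Neukamm, M.~Sch\"affner, Lipschitz estimates and existence of correctors for nonlinearly elastic, periodic composites subject to small strains, Calc. Var. Partial Differential Equations 58 (2019); arXiv:1807.09109.
\bibitem{Re} D.~Reggiani, Global minimality of lamellae for isotropic Ohta--Kawasaki and Yukawa energies, arXiv:2610.08485.
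\end{thebibliography}
\end{document}
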